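\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\mm{\mathfrak{m}}
\numberwithin{equation}{section}

\begin{document}

\title[Classification and rigidity of dynatomic relations]{Dynatomic factors of shifted dynatomic polynomials: classification and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K$ be a field, let $f(x)\in K[x]$ have degree $k\geq 2$, and write $f^e$ for the $e$th iterate of $f$. The dynatomic and generalized dynatomic polynomials of $f$ are
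\[
\Phi_{f,0,n}(x)=\Phi_{f,n}(x):=\prod_{e\mid n}(f^e(x)-x)^{\mu(n/e)},\qquad
\Phi_{f,m,n}(x):=\frac{\Phi_{f,n}(f^m(x))}{\Phi_{f,n}(f^{m-1}(x))}\quad(m\geq1).
\]
Our subject is the relation
\begin{equation}\label{D}\tag{D}
\Phi_{f,m,n}(x)\ \text{ divides }\ \Phi_{f,c,d}(x)-1,
\end{equation}
where $c,m\geq0$ and $d,n\geq1$. Doyle, Fili, and Hyde \cite{DFH} discovered that it is tied to the \emph{necklace polynomial} $M_d(x):=\frac1d\sum_{e\mid d}\mu(d/e)x^e$ and to the \emph{cocore} $d/\prod_{p\mid d}p$ of $d$. Call the quadruple $(m,n,c,d)$ \emph{admissible} if
\begin{enumerate}
\item $m\neq c$ or $n\nmid d$,
\item the cocore of $d$ is at least $m-\max(c-1,0)$, and
\item $x^n-1$ divides $M_d(x)$ in $\QQ[x]$.
\end{enumerate}
The labels (1), (2), (3) refer to these conditions throughout the paper.

The main theorem of \cite{DFH} states that \eqref{D} holds for every $f$ under (2), (3), and the stronger form ``$m>c$ or $n\nmid d$'' of (1), and also when $n=1$, $d>1$, and $m<c$. In the other direction, \cite[\S3]{DFH} shows that (1) is necessary for generic $f$ when $m=c=0$. We prove two converses. The first is a complete list of the relations that hold for the generic polynomial, whose coefficients are independent indeterminates.

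\begin{thm}\label{thm intro generic}
Let $K$ be a field and let $k\geq2$. For every quadruple $(m,n,c,d)$ the following are equivalent.
\begin{enumerate}
\item[(a)] \eqref{D} holds for the generic polynomial of degree $k$ over $K$.
\item[(b)] \eqref{D} holds for all polynomials of degree at least $2$ over all extensions of $K$.
\item[(c)] The quadruple is admissible, or else $\operatorname{char}K=2$, $(n,d)=(2,1)$, and $m<c$.
\end{enumerate}
\end{thm}

A particular polynomial can satisfy relations that the generic one does not. Our main result is that in characteristic zero this happens only in a bounded range, and that the bound depends neither on the polynomial nor on its degree.

\begin{thm}\label{thm intro main}
There is an absolute constant $N$ with the following property. Let $f$ be any polynomial of degree at least $2$ over a field of characteristic zero, and suppose that $n\geq N$ or $m-c\geq N$. Then $\Phi_{f,m,n}(x)$ divides $\Phi_{f,c,d}(x)-1$ if and only if $(m,n,c,d)$ is admissible.
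\end{thm}

In this range, therefore, a relation that holds for one complex polynomial holds for all polynomials over all fields. There is no restriction on $d$. Both theorems are proved in Section \ref{sec results}.

\begin{remark}
The constant $N$ comes from a compactness argument, and we obtain no explicit value. Example \ref{ex exceptional} shows that $N\geq3$. We know of no exception in characteristic zero with $n\geq3$.
\end{remark}

\subsection{New and exceptional relations}
The admissible quadruples not covered by the main theorem of \cite{DFH} are those with $m<c$, $n>1$, and $n\mid d$. For instance, $\Phi_{f,2}(x)$ always divides $\Phi_{f,1,4}(x)-1$ and $\Phi_{f,1,6}(x)-1$. The next two examples explain the hypotheses of Theorem \ref{thm intro main}.

\begin{example}\label{ex exceptional}
Let $f(x)=x^2-1$. It is noted in \cite[\S3]{DFH} that $\Phi_{f,2}$ divides $\Phi_{f,6}-1$. Since $\Phi_{f,1,n}(x)=\Phi_{f,n}(-x)$ for all $n$, composing with iterates of $f$ gives \eqref{D} for each of the inadmissible quadruples $(c,2,c,6)$. So $m-c$ cannot be replaced by $m$ in Theorem \ref{thm intro main}.
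\end{example}

\begin{example}
Theorem \ref{thm intro main} fails in every characteristic $p>0$. Let $f(x)=x+x^p$ and let $\ell\equiv1\bmod p$ be prime. If $e$ is a power of $p$, then $f^e(x)=x+x^{p^e}$, and so
\[
\frac{f^{e\ell}(x)-x}{f^e(x)-x}=\sum_{i\geq1}\binom{\ell}{i}x^{p^{ei}-p^e}\equiv1\bmod x^{p^{ep}-p^e}.
\]
Let $n>1$ be a power of $p$. Taking $e=n$ and $e=n/p$ shows that $\Phi_{f,n}(x)=x^{p^n-p^{n/p}}$ divides $\Phi_{f,n\ell}(x)-1$, although (1) fails.
\end{example}

\subsection{Dynamical units}
When $f$ is monic with algebraic integer coefficients, \eqref{D} says that a certain product of differences of preperiodic points equals $1$. These differences are dynamical units in the sense of Narkiewicz \cite{nark} and Morton and Silverman \cite{MS}. Identities of this kind appear in \cite[\S7]{MS} and in Benedetto \cite{ben}. Hyde \cite{hyde} studies the cyclotomic factors of $M_d(x)$. For $f(x)=x^k$, Kao \cite{kao} has recently computed the resultant of $\Phi_{f,n}$ and $\Phi_{f,d}$; his formula implies that (1) is necessary for this $f$ when $m=c=0$.

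The proof of Theorem \ref{thm intro main} also gives an independence statement.

\begin{cor}\label{cor units}
There is an absolute constant $N'$ with the following property. Let $K$ be a number field, let $f\in K[x]$ have degree at least $2$, and let $n\geq N'$. If $\Phi_{f,n}$ is irreducible over $K$ and $\beta$ is a root, then the numbers
\[
\frac{f^r(\beta)-\beta}{f(\beta)-\beta},\qquad 2\leq r<n,
\]
are multiplicatively independent modulo $K^\times$.
\end{cor}

For monic integral $f$ and $r$ prime to $n$, these numbers are among Narkiewicz's units.

\subsection{Methods}
Taking norms along the fibers of $f$ turns \eqref{D} into the statement that $|\Phi_{f,d}|$ is constant, up to inversion, along each repelling $n$-cycle. We test this on cycles that spend most of their time near a shorter cycle. One such cycle over a nonarchimedean field is enough for Theorem \ref{thm intro generic}.

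For Theorem \ref{thm intro main} we show that any sequence of complex polynomials has a subsequence which, after conjugation, either converges to a nonaffine entire function or has two strongly contracting inverse branches. This rests on the rescaling lemma of Pang and Zalcman \cite{PZ}. Normal families have long been used to study repelling points; see for example \cite{EW}. Closing up homoclinic orbits is also a classical device, applied to multipliers in \cite{EvS}.

\section{Preliminary results}

Points are taken in an algebraic closure of $K$, and we write $\alpha_e:=f^e(\alpha)$. \emph{Period} always means exact period. A point has \emph{type} $(m,n)$ if it enters a cycle of period $n$ after exactly $m$ steps. If $\beta$ has period $n$, we read the index of $\beta_e$ modulo $n$ and write $\lambda=(f^n)'(\beta)$ for the multiplier. If $\lambda\neq0$, then each point of the cycle has a preimage off the cycle. We write $\Phi_s$ for the $s$th cyclotomic polynomial, $\varphi$ for Euler's function, and $\tau$ for the number of divisors.

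We take the following facts from \cite[\S2.4]{DFH}. Each $\Phi_{f,m,n}$ is a polynomial, and
\[
f^{m+n}(x)-f^m(x)=\prod_{i\leq m,\ j\mid n}\Phi_{f,i,j}(x).
\]
For generic $f$ this product is squarefree. It follows that a point of type $(m,n)$ is always a root of $\Phi_{f,m,n}$. For generic $f$ there are no other roots, and no cycle has multiplier zero.

\subsection{Values on cycles}
Put
\[
T_0(y,z):=y-z,\qquad T_1(y,z):=\frac{f(y)-f(z)}{y-z}\in K[y,z].
\]
Then, as rational functions,
\begin{equation}\label{eq product}
\Phi_{f,c,d}(x)=\prod_{e\mid d}T_c(f^e(x),x)^{\mu(d/e)}\qquad(c=0,1).
\end{equation}
Since $\Phi_{f,c,d}=\Phi_{f,1,d}\circ f^{c-1}$ for $c\geq1$, we see that \eqref{D} is unaffected by affine conjugation of $f$ unless $(c,d)=(0,1)$.

Define the vector $a=a(d,n)$, indexed by $r\in\ZZ/n\ZZ$, by
\[
a_r:=\sum_{e\mid d,\ e\equiv r\bmod n}\mu(d/e).
\]
Condition (3) says that $a=0$. We have $\sum_r a_r=0$ if $d\neq1$, and $a_0=0$ if $d\neq n$. Any real vector with $a_0=\sum_ra_r=0$ will be called \emph{balanced}. We write $|a|_1:=\sum_r|a_r|$.

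\begin{lemma}\label{lem values}
Let $\beta$ have period $n$ and let $a=a(d,n)$.
\begin{enumerate}
\item[(a)] If $\lambda\neq0$, then $\Phi_{f,1,d}(\beta)=\prod_rT_1(\beta_r,\beta)^{a_r}$.
\item[(b)] If $d\neq n$ and $\lambda$ is not a root of unity, then $\Phi_{f,d}(\beta)=\Lambda\prod_{r\neq0}(\beta_r-\beta)^{a_r}$, where $\Lambda=\Phi_{d/n}(\lambda)$ if $n\mid d$ and $\Lambda=1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), no factor of \eqref{eq product} vanishes at $\beta$. For (b) we use $f^{ns}(x)-x=(\lambda^s-1)(x-\beta)+\cdots$, as in Morton and Vivaldi \cite[\S2]{MV}. The powers of $x-\beta$ cancel because $a_0=0$.
\end{proof}

\subsection{Descent to periodic points}
Set $c':=\min(c,1)$ and $m':=\max(m-c+c',0)$. Each of (1), (2), (3) holds for $(m,n,c,d)$ exactly when it holds for $(m',n,c',d)$.

\begin{lemma}\label{lem reduce}
Suppose that \eqref{D} holds. If $m\geq c$, then \eqref{D} holds for $(m',n,c',d)$. In every case, $\Phi_{f,c',d}(\alpha)=1$ for each $\alpha$ of type $(m',n)$ whose cycle has nonzero multiplier.
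\end{lemma}

\begin{proof}
We have $\Phi_{f,c,d}=\Phi_{f,c',d}\circ f^{c-c'}$. If $m\geq c$, then also $\Phi_{f,m,n}=\Phi_{f,m',n}\circ f^{c-c'}$, and division with remainder commutes with this substitution. If $m<c$, then $m'=0$, and each point of an $n$-cycle with nonzero multiplier is the image under $f^{c-1}$ of a point of type $(m,n)$.
\end{proof}

\begin{lemma}\label{lem norm}
Let $d>1$ and write $f(x)-y=b\prod_{i=1}^k(x-x_i)$. Then
\[
\Phi_{f,d}(y)=\prod_{i=1}^k\Phi_{f,d}(x_i)\qquad\text{and}\qquad\Phi_{f,1,d}(x_1)=\prod_{i=2}^k\Phi_{f,d}(x_i).
\]
\end{lemma}

\begin{proof}
By the theorem on symmetric functions, all four expressions are polynomials in $x_1$. So we may take $x_1$ transcendental over $K$. For $e\geq1$,
\[
\prod_i(f^e(x_i)-x_i)=\prod_i(f^{e-1}(y)-x_i)=\frac{f^e(y)-y}{b}.
\]
Since $\sum_{e\mid d}\mu(d/e)=0$, the first identity follows. Dividing by $\Phi_{f,d}(x_1)$ gives the second.
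\end{proof}

\begin{prop}\label{prop descent}
Suppose that \eqref{D} holds with $d>1$.
\begin{enumerate}
\item[(a)] If $\alpha$ has type $(i,n)$ with $1\leq i\leq m-c$, then $\Phi_{f,d}(\alpha)^{k-1}=1$. If moreover $c=0$, then $\Phi_{f,d}(\alpha)=1$.
\item[(b)] Let $\beta$ have period $n$ and nonzero multiplier. If $m\neq c$, then $\Phi_{f,1,d}(\beta)^{k-1}=1$. If $m=c$, then $\Phi_{f,d}(\beta)\Phi_{f,d}(f(\beta))$ is a root of unity; in particular $d\neq n$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma \ref{lem reduce} we may assume $c\leq1$. For $i\geq1$, all preimages of a point of type $(i,n)$ have type $(i+1,n)$. By Lemma \ref{lem norm} and downward induction, it therefore suffices to treat $i=m-c$. For $c=0$ this case is \eqref{D}. For $c=1$, \eqref{D} says that $\Phi_{f,d}$ takes the value $\Phi_{f,d}(\alpha)$ at every preimage of $\alpha$. Hence $\Phi_{f,d}(\alpha)^k=\Phi_{f,d}(\alpha)$, and this value is nonzero because $\alpha$ is not periodic.

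(b) If $m<c$, use Lemma \ref{lem reduce}. Otherwise apply Lemma \ref{lem norm} with $x_1=\beta$, so that $x_2,\dots,x_k$ have type $(1,n)$. If $m>c$, the claim follows from (a).

Let $m=c$ and put $w_i:=\Phi_{f,d}(\beta_i)$. If $c=0$, every $w_i$ is $1$. If $c\geq1$, Lemma \ref{lem reduce} gives $w_1=\Phi_{f,d}(x_j)\neq0$ for $j\geq2$, so $w_1=w_0w_1^{k-1}$. In the same way $w_i=w_{i+1}^{2-k}$ for all $i$. If $k=3$, then $w_0w_1=1$. Otherwise $w_i=w_i^{(2-k)^n}$ with $(2-k)^n\neq1$, and each $w_i$ is a root of unity.
\end{proof}

\subsection{The cocore condition}
We give two ways of deriving (2). The second applies when $m$ is large, and it yields (3) as well.

\begin{lemma}\label{lem cocore}
Suppose that some point $\delta$ of type $(1,n)$ has at least $k-1$ distinct preimages. Then \eqref{D} and \textup{(3)} imply \textup{(2)}.
\end{lemma}

\begin{proof}
Condition (3) forces $d>1$. Let $\kappa$ be the cocore of $d$; it is the least $e\mid d$ with $\mu(d/e)\neq0$. If (2) fails, we may assume by Lemma \ref{lem reduce} that $c\leq1$ and $m>\kappa$. There are at least $k-1$ points $\alpha$ with $\alpha_\kappa=\delta$, and they have type $(\kappa+1,n)$. For $e>\kappa$, the point $\alpha_e$ depends only on $e$ modulo $n$. Hence (3) and \eqref{eq product} give
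\[
\Phi_{f,d}(f(\alpha))=1,\qquad\Phi_{f,d}(\alpha)=\Big(\frac{\delta-\alpha}{f^n(\delta)-\alpha}\Big)^{\mu(d/\kappa)}.
\]
As $f^n(\delta)\neq\delta$, the last expression is an injective function of $\alpha$ that omits the value $1$. If $c=0$, this contradicts Proposition \ref{prop descent}(a). If $c=1$ and $m=\kappa+1$, it contradicts \eqref{D}. If $c=1$ and $m\geq\kappa+2$, then Proposition \ref{prop descent}(a) produces $k-1$ distinct $(k-1)$th roots of unity different from $1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem degree}
Suppose that \eqref{D} holds with $c\leq1$, $d>1$, and $m\geq6$. Let $\delta$ be a root of $\Phi_{f,1,n}$ of type $(1,n')$. If $|a(d,n')|_1+m\leq2^{m-5}$, then $x^m(x^{n'}-1)$ divides $M_d(x)$.
\end{lemma}

\begin{proof}
Write $dM_d(x)\equiv\sum_{e=1}^{m+n'-1}b_ex^e$ modulo $x^m(x^{n'}-1)$. We must show that all $b_e$ vanish. For $e<m$, the coefficient $b_e$ is $\mu(d/e)$ if $e\mid d$ and $0$ otherwise. Moreover
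\[
\sum_eb_e=0,\qquad\sum_{e\geq m-1}|b_e|\leq|a(d,n')|_1+m\leq k^{m-5}.
\]
Let $P:=f^{m-1}(x)-\delta$, which divides $\Phi_{f,m,n}$. Put $y_e:=f^e(x)$ for $e\leq m-2$, and let $y_e$ be the constant $f^{e-m+1}(\delta)$ for $e\geq m-1$. Then $f^e(x)\equiv y_e\bmod P$. The roots of $P$ have type $(m,n')$, so every $T_c(f^e(x),x)$ is prime to $P$. By \eqref{D} and \eqref{eq product},
\[
R:=\prod_eT_c(y_e,x)^{b_e}\equiv1\bmod P.
\]

The degree of $T_c(y_e,x)$ is $\sigma k^e$ for $e\leq m-2$ and $\sigma$ otherwise, where $\sigma:=(k-1)^c$. Four consecutive integers have three different $2$-adic valuations, while the divisors $e$ with $\mu(d/e)\neq0$ have at most two. So one of $b_{m-5},\dots,b_{m-2}$ is zero. The numerator and denominator of $R$ therefore have degree at most $(k-1)\sum_{e=1}^{m-2}k^e<\deg P$. Hence $R=1$.

Comparing the degrees of the numerator and denominator gives $\sum_{e\leq m-2}b_e(k^e-1)=0$. Since $k^j-1>\sum_{1\leq e<j}(k^e-1)$, it follows that $b_e=0$ for $e\leq m-2$. The remaining $y_e$ are distinct constants. If $\sigma=1$, the corresponding $T_c(y_e,x)$ are linear with distinct roots, and we are done.

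Otherwise $c=1$ and $k\geq3$. The identity $R=1$ reads $S(x)=S_1(f(x))$, where $S=\prod(x-y_e)^{b_e}$ and $S_1=\prod(x-f(y_e))^{b_e}$. The only coincidence among the points $f(y_e)$ is $f(y_{m-1})=f(y_{m+n'-1})$, and $|b_{m-1}|\leq1$. Thus the degrees of these rational maps satisfy $k\deg S_1=\deg S\leq\deg S_1+1$. So $S$ is constant and all $b_e$ vanish.
\end{proof}

\subsection{Cycles of entire functions}
For the rest of this section we work over $\CC$. Let $g$ be a nonaffine entire function, with Julia set $J$. We use the following standard facts \cite{berg survey, milnor}. The set $J$ is perfect and completely invariant, and it is the closure of the repelling periodic points. At most one point of $\CC$ is exceptional. If $w\in J$ is not exceptional and $W$ is an open set meeting $J$, then $w\in g^i(W)$ for all large $i$. Consequently the backward orbit of $w$ is dense in $J$, and some point has a forward orbit dense in $J$.

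By Nevanlinna's ramification theorem \cite[Ch.~2]{hayman}, a transcendental entire function has infinitely many simple preimages of every $w\in\CC$, with at most two exceptions. A nonconstant polynomial has a simple preimage of every $w$, with at most one exception.

\begin{lemma}\label{lem cycles}
\mbox{}
\begin{enumerate}
\item[(a)] A polynomial of degree $k\geq2$ has a fixed point in its Julia set. For $n\geq8$ it has more than $k^{n/2+2}$ repelling points of period $n$.
\item[(b)] Every nonaffine entire $g$ has repelling cycles of all periods $n\geq8$. It has a cycle of period $n$ in $J$ for every $n\geq2$, except possibly when $n=2$ and $g$ is quadratic.
\end{enumerate}
\end{lemma}

\begin{proof}
A transcendental entire function has repelling cycles of all periods $n\geq2$, by Bergweiler \cite{berg}. Let $g$ be a polynomial of degree $k$. By the Fatou--Shishikura inequality \cite{shi, epstein}, its attracting cycles in $\CC$, its irrationally indifferent cycles, and its cycles of immediate parabolic basins number at most $k-1$ in total. A fixed point of $g^n$ of multiplicity $s+1\geq2$ has $s$ immediate basins, each fixed by $g^n$. Hence $g^n$ has at least $k^n-n(k-1)$ distinct fixed points in $J$, and at least $k^n-2n(k-1)$ repelling ones. Taking $n=1$ gives a fixed point in $J$.

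The fixed points of $g^n$ of period less than $n$ number at most $k$ if $n=2,3$, and fewer than $2k^{n/2}$ in general. Now $k^2-2(k-1)>k$ for $k\geq3$, and $k^3-3(k-1)>k$. For $n\geq4$ we have $k^n-n(k-1)>k^n/2\geq2k^{n/2}$. For $n\geq8$ we have $k^n\geq4k^{n/2+2}$, while $2n(k-1)$ and $2k^{n/2}$ are each at most $k^{n/2+2}$.
\end{proof}

\subsection{Limits of polynomials}
We need the following case of the Pang--Zalcman lemma \cite[Lemma 2]{PZ}. Let $\mathcal F$ be a family of holomorphic functions on a disk, such that $|F'|\leq1$ at every zero of every $F\in\mathcal F$. If $\mathcal F$ is not normal, then there are $F_\nu\in\mathcal F$, points $z_\nu$ in a compact subset of the disk, and positive numbers $\epsilon_\nu\to0$ such that $F_\nu(z_\nu+\epsilon_\nu z)/\epsilon_\nu$ converges locally uniformly to an entire function $G$ with $|G'(0)|=2(1+|G(0)|^2)$. By Hurwitz's theorem $|G'|\leq1$ at the zeros of $G$, so $G$ is not affine. In particular, no member of $\mathcal F$ is used infinitely often.

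\begin{prop}\label{prop dichotomy}
Every sequence of complex polynomials of degrees at least $2$ has a subsequence $(f_\nu)$ which, after an affine conjugation of each term, is of one of the following two kinds.
\begin{enumerate}
\item[(I)] $f_\nu$ converges locally uniformly on $\CC$ to a nonaffine entire function $g$.
\item[(II)] For $s=0,1$, there is a branch $h_s$ of $f_\nu^{-1}$ on $\{|z|<4\}$ which fixes $s$ and converges uniformly to the constant $s$ as $\nu\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (I) cannot be achieved, and put $F_\nu(z):=f_\nu(z)-z$. The map $z+F_\nu(z_\nu+\epsilon_\nu z)/\epsilon_\nu$ is conjugate to $f_\nu$. Call a zero of $F_\nu$ \emph{steep} if $|F_\nu'|>1$ there. The Pang--Zalcman lemma shows that, for any choice of conjugates, the $F_\nu$ are normal on every disk in which they eventually have no steep zeros.

Since $\deg F_\nu\geq2$, we can choose conjugates with $F_\nu(0)=0$ and $|F_\nu(1/\nu)|\geq1$. No subsequence of these is normal at $0$. Hence $F_\nu$ has a steep zero for all large $\nu$. A steep zero is simple, so $F_\nu$ has other zeros too. Among the pairs $(z,z')$ of distinct zeros with $z$ steep, choose one that minimizes $|z-z'|$, and conjugate so that it becomes $(0,1)$. Every steep zero is now at distance at least $1$ from every other zero.

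Along a subsequence, the sets of steep zeros converge locally to a set $Z\ni0$ whose points are at mutual distance at least $1$. Along a further subsequence, $F_\nu$ converges on the connected set $\CC\smallsetminus Z$, either to a holomorphic function or to $\infty$. In the first case the maximum principle gives convergence on all of $\CC$ to some $G$ with $G(0)=G(1)=0$ and $|G'(0)|\geq1$. This would give (I).

So $F_\nu\to\infty$ locally uniformly off $Z$, and therefore $1\in Z$. The steep zeros that tend to $1$ must eventually equal the zero $1$. Thus, for $s=0,1$, the only zero of $F_\nu$ in $\{|z-s|<1\}$ is the simple zero $s$. Fix $0<\epsilon<1$. By Rouch\'e's theorem, for large $\nu$ and all $|y|<4$, the function $f_\nu(z)-y=F_\nu(z)+z-y$ has exactly one zero $h_s(y)$ in $\{|z-s|<\epsilon\}$. This is (II).
\end{proof}

From here on we often omit the index $\nu$, and statements about sequences are meant for large $\nu$. Implied constants may depend on the sequence and on other objects that have been fixed, but not on $\nu$ or on running indices.

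\subsection{Closing homoclinic orbits}
Let $f_\nu\to g$ be of kind (I). Let $C=\{p_i:i\in\ZZ/q\ZZ\}$ be a repelling cycle of $g$ of period $q\geq3$, with $g(p_i)=p_{i+1}$.

\begin{defn}
An \emph{excursion of phase} $r\in\ZZ/q\ZZ$ is a sequence $(z_i)_{i\in\ZZ}$ with $g(z_i)=z_{i+1}$, $g'(z_i)\neq0$, and $z_0\notin C$, such that $z_i=p_i$ for all large $i$ and $z_i-p_{i+r}\to0$ as $i\to-\infty$.
\end{defn}

The terms of an excursion that lie off $C$ are distinct and accumulate only at $C$.

\begin{lemma}\label{lem excursions}
There is a dense subset $X$ of $J$ such that each $x\in X$ has the following properties: it is the term $z_0$ of excursions of all phases; $g(x)\notin C$; and $g(x')=g(x)$ for some $x'\in X$ with $x'\neq x$.
\end{lemma}

\begin{proof}
Let $p$ be any repelling point, of period $t$ and multiplier $\lambda$. Its Poincar\'e function is an entire function $P$ with $P(0)=p$, $P'(0)=1$, and $g^t(P(u))=P(\lambda u)$. Every $w\in\CC$, with at most two exceptions, equals $P(u)$ for some $u$ with $P'(u)\neq0$. The points $P(u/\lambda^i)$ then form a backward $g^t$-orbit of $w$ that tends to $p$ and, by the chain rule, avoids the critical points of $g^t$. Taking $p\in C$, we find a finite set $B$ outside of which every point has noncritical backward orbits of all phases.

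Let $X_s$ be the set of $x\notin C$ whose forward orbit contains no critical point and satisfies $g^i(x)=p_{i+s}$ for large $i$. Since $q\geq3$, for each repelling $p\notin C$ the previous paragraph applies to some $w\in C$. So $\bigcup_sX_s$ is dense in $J$, and some $X_s$ is dense in a nonempty relatively open set $V\subseteq J$. Let $W$ be an open set meeting $J$. For every large $i$, the set $W\cap g^{-i}(V)$ is nonempty and relatively open in $J$. It thus contains a point $x$ with $(g^i)'(x)\neq0$ and $g^i(x)\in X_s$, so that $x\in X_{s-i}$. Hence every one of the sets $X_s$ is dense.

Remove from $X_1$ the set $g(B)$ and the finitely many values with fewer than two simple preimages. Let $X$ consist of the simple preimages of the remaining points.
\end{proof}

Choose small disks $U_i\ni p_i$, with disjoint closures, such that the branch $h$ of $g^{-1}$ along $C$ maps $\overline{U_i}$ univalently into $U_{i-1}$. The nearby branch $h_\nu$ of $f_\nu^{-1}$ does the same. It attracts $\bigcup U_i$ to a cycle of $f_\nu$ near $C$. Write $\rho^{-q}$ for the modulus of the multiplier of this cycle; then $\rho=\rho_\nu$ has a limit in $(0,1)$. By uniform contraction, $h_\nu^l\to h^l$ uniformly in $l\geq0$. By bounded distortion,
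\begin{equation}\label{eq distortion}
|h_\nu^l(x)-h_\nu^l(x')|\asymp\rho^l|x-x'|\qquad(x,x'\in U_i,\ l\geq0).
\end{equation}

Given an excursion $z$ of phase $r$, fix $\ell$ so large that $z_\ell=p_\ell$, $z_{-\ell}\in U_{r-\ell}$, and $z_{-\ell-l}=h^l(z_{-\ell})$ for all $l\geq0$. On a small fixed disk $\Delta\ni p_\ell$ there are branches
\[
H^z_\nu\colon\Delta\to U_{r-\ell}
\]
of $f_\nu^{-2\ell}$ that converge to the branch of $g^{-2\ell}$ sending $z_\ell$ to $z_{-\ell}$. One choice of $\ell$ and $\Delta$ serves for any finite set of excursions.

\begin{lemma}\label{lem one}
Let $n=n_\nu\to\infty$ within a fixed class modulo $q$, and let $z$ be an excursion of phase $n$. Then $f_\nu$ has a repelling point $\beta$ of period $n$, with $|\lambda|\asymp\rho^{-n}$, such that:
\begin{enumerate}
\item[(a)] $\beta_e-z_e\to0$ uniformly for $|e|\leq n/2$.
\item[(b)] For each fixed $i$ with $z_i\notin C$, we have $|\beta_e-\beta_i|\asymp1$ for all $e\not\equiv i\bmod n$.
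\item[(c)] If $z_1\in C$ and $1\leq e<e'\leq n$, then $|\beta_e-\beta_{e'}|\asymp\rho^{n-e'}$ when $e\equiv e'\bmod q$, and $|\beta_e-\beta_{e'}|\asymp1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The branch $h_\nu^{n-2\ell}\circ H_\nu^z$ of $f_\nu^{-n}$ converges on $\Delta$ to the constant $p_\ell$. Let $\beta_\ell$ be its fixed point. Then (a) holds by construction, and the estimate for $\lambda$ follows from \eqref{eq distortion}. Part (b) follows from (a), because $z_i$ is an isolated term of the excursion. Taking $i=0$ shows that the period is $n$.

In (c), the case $e'\geq n-\ell$ follows from (b). For $1\leq e\leq n-\ell$ we have $\beta_e=h_\nu^{n-\ell-e}(\beta_{n-\ell})\in U_e$, which settles the case $e\not\equiv e'$. If $e\equiv e'$, apply \eqref{eq distortion} with $l=n-\ell-e'$ to the points $\beta_{e+l}$ and $\beta_{n-\ell}$, and use (b).
\end{proof}

Let $\|e\|$ denote the distance from $e$ to $n\ZZ$.

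\begin{lemma}\label{lem two}
Let $j=j_\nu$ and $n=n_\nu$ lie in fixed classes modulo $q$, with $j\to\infty$ and $n-j\to\infty$. Then $f_\nu$ has repelling points $\beta,\beta'$ of period $n$ such that:
\begin{enumerate}
\item[(a)] $|\beta_e-\beta_e'|\ll\rho^{\|e-j\|}$ for all $e$.
\item[(b)] For $i\in\{0,1\}$ and $1\leq e<n$, both $|\beta_{e+i}-\beta_i|$ and $|\beta'_{e+i}-\beta'_i|$ are $\asymp1$, with the single exception that $\beta_{j+1}-\beta_1\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an excursion $y'$ of phase $j$. Its terms form a countable closed set, and the preimage of this set under $g$ is nowhere dense in $J$. By Lemma \ref{lem excursions} there are excursions $z$ of phase $n-j$ and $y$ of phase $j$ such that $y_0\neq z_0$, $y_1=z_1\notin C$, and $z_1$ is not a term of $y'$. Then $z_0$ is not a term of $y$ or of $y'$.

Let $\beta_{j+\ell}$ be the fixed point in $\Delta$ of
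\[
h_\nu^{n-j-2\ell}\circ H_\nu^z\circ h_\nu^{j-2\ell}\circ H_\nu^y,
\]
and define $\beta'_{j+\ell}$ in the same way with $y'$ in place of $y$. Then $\beta_e-z_e\to0$ uniformly for $-(n-j)/2\leq e\leq j/2$, and $\beta_{j+e}-y_e\to0$ uniformly for $-j/2\leq e\leq(n-j)/2$. The same holds for $\beta'$ and $y'$. This proves (b) and shows that both periods are $n$.

For $\ell\leq i\leq n-\ell$, the points $\beta_{j-i}$ and $\beta'_{j-i}$ are obtained from $\beta_{j-\ell},\beta'_{j-\ell}\in U_{j-\ell}$ by the same inverse branches. All but $2\ell$ of these branches are $h_\nu$. By \eqref{eq distortion} the two points differ by $O(\rho^i)$. For $|i|<\ell$ they differ by $O(1)$. This proves (a).
\end{proof}

\section{Results}\label{sec results}

\subsection{The universal relations}
We first find polynomials for which (1) and (3) can be read off from a single cycle.

\begin{prop}\label{prop nonarch}
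Let $K$ be complete for a real valuation $v$, with valuation ring $\OO$ and maximal ideal $\mm$. Let $f=tP$, where $v(t)=-1$, $P\in\OO[x]$, $P(0)=P(1)=0$, and $P'(0),P'(1)\in\OO^\times$. Suppose that \eqref{D} holds.
\begin{enumerate}
\item[(a)] If $d>1$, then \textup{(1)} and \textup{(3)} hold.
\item[(b)] If $d=1$ and $c\geq1$, then $\operatorname{char}K=2$, $n=2$, and $m<c$.
\end{enumerate}
\end{prop}

\begin{proof}
For $s=0,1$ we have
\begin{equation}\label{eq same class}
v(T_1(y,z))=-1\qquad(y,z\in s+\mm),
\end{equation}
and Hensel's lemma gives a contracting inverse branch $h_s\colon\OO\to s+\mm$ of $f$. Let $\gamma_0$ be the fixed point of $h_1\circ h_0^{n-1}$, and put $\gamma_j:=h_0^j(\gamma_0)$ for $0\leq j<n$. These points are indexed backwards: $f(\gamma_j)=\gamma_{j-1}$, with indices modulo $n$. We have $v(\gamma_j)=j$, so they form an $n$-cycle, and $v(\lambda)=-n$.

(a) Let $a=a(d,n)$ and $1\leq j<n$. By \eqref{eq same class}, $v(T_1(\gamma_i,\gamma_j))=-1$ for $i\neq0$, whereas $v(T_1(\gamma_0,\gamma_j))=v(\gamma_{n-1}-\gamma_{j-1})=j-1$. Since $\sum_r a_r=0$, Lemma \ref{lem values}(a) gives
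\begin{equation}\label{eq valuation}
v(\Phi_{f,1,d}(\gamma_j))=ja_j\qquad(1\leq j<n).
\end{equation}
If $m\neq c$, Proposition \ref{prop descent}(b) now gives $a=0$, as required.

Let $m=c$ and put $u_j:=v(\Phi_{f,d}(\gamma_j))$. The same proposition gives $d\neq n$ and $u_{j-1}=-u_j$, and \eqref{eq valuation} gives $u_{j-1}-u_j=ja_j$ for $1\leq j<n$. If $n\nmid d$, then $u_0=0$ by Lemma \ref{lem values}(b), and again $a=0$. If $n\mid d$, that lemma gives $u_0=-n\varphi(d/n)\neq0$. Then $n\geq2$ and $|a_1|=2n\varphi(d/n)$. But each divisor of $d$ congruent to $1$ modulo $n$ divides $d/n$. So $|a_1|\leq\tau(d/n)\leq2\varphi(d/n)$, a contradiction.

(b) By Lemma \ref{lem reduce}, $T_1(f(\alpha),\alpha)=1$ for every $\alpha$ of type $(m',n)$ that lands on our cycle. By \eqref{eq same class}, no such $\alpha$ lies in the same class $s+\mm$ as $f(\alpha)$. The following choices of $\alpha$ therefore exclude all types other than $(1,1)$ and $(0,2)$:
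\[
\begin{array}{ll}
\gamma_0\ \text{ if } (m',n)=(0,1),&\gamma_2\ \text{ if } m'=0,\ n\geq3,\\[2pt]
h_0^{m'}(\gamma_0)\ \text{ if } m'\geq2,\ n=1,\qquad&h_1^{m'}(\gamma_0)\ \text{ if } m'\geq1,\ n\geq2.
\end{array}
\]
Finally, $T_1(f(\alpha),\alpha)$ equals $0$ for type $(1,1)$ and $-1$ for type $(0,2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm intro generic}]
All the divisions involved in \eqref{D} are by polynomials whose leading coefficients are powers of that of $f$. So \eqref{D} passes from the generic polynomial to every polynomial of the same degree over an extension of $K$. It is clear that (b) implies (a).

Assume (c). To prove (b) we may take $f$ generic, and it suffices to show that $\Phi_{f,c,d}(\alpha)=1$ for each $\alpha$ of type $(m,n)$. This value equals $\Phi_{f,c',d}(\eta)$, where $\eta=f^{c-c'}(\alpha)$ has type $(m',n)$. In the exceptional case of (c) it is $T_1(f(\eta),\eta)=-1=1$. In the admissible case we cancel factors in \eqref{eq product}, following the idea of \cite{DFH}. No periodic point is critical, so $T_{c'}(f^e(\eta),\eta)$ vanishes only if $m'=c'$ and $n\mid e$. By (1), no factor vanishes. By (2), every $e$ with $\mu(d/e)\neq0$ is at least $m'$, so its factor depends only on $e$ modulo $n$. By (3), the exponents in each class sum to zero. This proves (b).

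Assume (a). Conjugating $f$ by a scaling rescales $f(\alpha)-\alpha$, so $(c,d)\neq(0,1)$. Apply Proposition \ref{prop nonarch} to $tx(x-1)(1+x/t)^{k-2}$ over $K((1/t))$. If $d=1$, we are in the exceptional case of (c). If $d>1$, then (1) and (3) hold. For the generic polynomial, $\Phi_{f,2,n}=\Phi_{f,1,n}\circ f$ is squarefree, so each point of type $(1,n)$ has $k$ distinct preimages. Lemma \ref{lem cocore} gives (2).
\end{proof}

\begin{example}
Let $f(x)=x^2+s$, where $s$ is algebraic and $4s$ is not an algebraic integer. Then \eqref{D} holds for the admissible quadruples and for no others. Indeed, $f$ is conjugate to $tx(1-x)$ with $2t-t^2=4s$, and $t$ has negative valuation at some place. So Proposition \ref{prop nonarch} and Lemma \ref{lem cocore} apply when $(c,d)\neq(0,1)$. The only $\Phi_{f,m,n}$ of degree at most $2$ are $x^2\pm x+s$ and $x^2\pm x+s+1$, and none of them equals $\Phi_{f,1}-1$.
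\end{example}

\subsection{Invariant vectors}
Let $f\in\CC[x]$ and let $a$ be a balanced vector indexed by $\ZZ/n\ZZ$. For $\beta$ of period $n$, put
\[
L_a(\beta):=\sum_{r\neq0}a_r\log|\beta_r-\beta|.
\]
Call $a$ \emph{invariant} for $f$ if there is a sign $\theta=\pm1$ such that $L_a(f(\beta))=\theta L_a(\beta)$ for every repelling $\beta$ of period $n$. This notion is unaffected by affine conjugation.

\begin{prop}\label{prop rigid}
Let $n=n_\nu\geq2$, and let $(f_\nu)$ be either of kind \textup{(II)}, or of kind \textup{(I)} with $n\to\infty$. For each $\nu$ let $a$ be a balanced vector indexed by $\ZZ/n\ZZ$.
\begin{enumerate}
\item[(a)] Along a subsequence, $f_\nu$ has a repelling point $\beta$ of period $n$ with
\[
\log|\lambda|\gg n\qquad\text{and}\qquad|L_a(\beta)|+|L_a(\beta_1)|\ll|a|_1\frac{\log|\lambda|}{n}.
\]
\item[(b)] There are only finitely many $\nu$ for which $a$ is nonzero and invariant for $f_\nu$.
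\end{enumerate}
\end{prop}

\begin{proof}[Proof for kind \textup{(II)}]
On the disk $\{|z|\leq2\}$, the derivatives of $h_0$ and $h_1$ tend uniformly to $0$. As before, let $\gamma_0$ be the fixed point of $h_1\circ h_0^{n-1}$, put $\gamma_i:=h_0^i(\gamma_0)$ for $0\leq i<n$, and read indices modulo $n$. This is a repelling $n$-cycle with $\gamma_0\to1$ and $\sum_{i\neq0}|\gamma_i|\to0$. Put
\[
\chi:=-\log|h_0'(0)|,\qquad\psi(y,z):=\chi+\log\Big|\frac{h_0(y)-h_0(z)}{y-z}\Big|.
\]
Then $\chi\to\infty$. Normalized univalent functions form a compact family, so $\psi$ is bounded and Lipschitz for $|y|,|z|\leq2$, uniformly in $\nu$. In particular $\log|\lambda|\geq(n-1)(\chi-O(1))\gg n\chi$.

Let $A:=\max_r|a_r|$. Since $a$ is balanced,
\begin{equation}\label{eq base}
L_a(\gamma_0)=\sum_{r\neq0}a_r\log|1-\gamma_{-r}/\gamma_0|=O(A).
\end{equation}
For $1\leq i<n$ we have
\[
L_a(\gamma_i)-L_a(\gamma_{i-1})=\sum_{r\neq0}a_r\log\Big|\frac{\gamma_{i-r}-\gamma_i}{\gamma_{i-r-1}-\gamma_{i-1}}\Big|.
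\]
For $r\neq i$ the logarithm equals $-\chi+\psi(0,\gamma_{i-1})+O(|\gamma_{i-r-1}|)$. Also $\sum_{r\neq i}a_r=-a_i$ and $|\gamma_0-\gamma_i|\asymp1$. Therefore
\begin{equation}\label{eq step}
L_a(\gamma_i)-L_a(\gamma_{i-1})=a_i\big(\chi-\log|\gamma_{n-1}-\gamma_{i-1}|\big)+O(A).
\end{equation}
Taking $i=1$ gives $L_a(\gamma_1)=O(A\chi)$, which proves (a) with $\beta=\gamma_1$. If $a$ is invariant, the left side of \eqref{eq step} is $O(A)$ by \eqref{eq base}. When $|a_i|=A$, the right side has modulus at least $A(\chi-O(1))$. So $A=0$ for large $\nu$, which proves (b).
\end{proof}

\begin{proof}[Proof for kind \textup{(I)}]
By Lemma \ref{lem cycles}, $g$ has a repelling cycle $C$ of any prescribed period $q\geq8$. Whenever we choose one, we pass to a subsequence on which the relevant residues modulo $q$ are constant. Part (a) follows from Lemma \ref{lem one}, applied to an excursion with $z_0\in X$.

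For (b), suppose after passing to a subsequence that every $a$ is nonzero and invariant, with the same sign $\theta$. Scale $a$ so that
\begin{equation}\label{eq weights}
|a_e|\leq\|e\|^{-2}\quad(1\leq e<n),\qquad\text{with equality for some }e=j.
\end{equation}
In particular $|a|_1=O(1)$.

\smallskip
\emph{Step 1: $\|j\|$ is bounded.} If not, pass to a subsequence with $\|j\|\to\infty$ and take $\beta,\beta'$ as in Lemma \ref{lem two}. Expand the identity
\[
L_a(\beta_1)-L_a(\beta_1')=\theta\big(L_a(\beta)-L_a(\beta')\big)
\]
and isolate the term of index $j$ on the left. In every other term the two distances being compared are $\asymp1$, and they differ by $O(\rho^{\|e-j\|}+\rho^{\|j\|})$. Dividing by $|a_j|$, we get
\[
\big|\log|\beta_{j+1}-\beta_1|\big|\ll1+\sum_{e=1}^{n-1}\frac{\|j\|^2}{\|e\|^2}\big(\rho^{\|e-j\|}+\rho^{\|j\|}\big).
\]
Since $\|j\|/\|e\|\leq1+\|e-j\|$ and $\|j\|^2\rho^{\|j\|}=O(1)$, the right side is bounded. The left side tends to infinity, a contradiction.

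Along a further subsequence, $a_e$ converges to a limit $b_e$ for each fixed $e\in\ZZ$. By Step 1, $b\neq0$. By \eqref{eq weights} and dominated convergence, $b_0=0$, $|b_e|\leq e^{-2}$, and $\sum_eb_e=0$.

\smallskip
\emph{Step 2: $b_e=0$ for $|e|\geq8$.} Let $q\geq8$, let $C$ have period $q$, and let $z$ be an excursion of phase $n$. By shifting the indices of $z$ and of $C$ together, we may assume that $z_0\notin C$ and $z_1\in C$. Take $\beta$ as in Lemma \ref{lem one}. Part (b) of that lemma gives $L_a(\beta)=O(1)$, so $L_a(\beta_i)=O(1)$ for all $i$ by invariance. For fixed $i\geq1$, part (c) turns this into
\[
\sum_{\substack{1\leq e\leq n\\ e\equiv i\bmod q}}a_{e-i}\,\frac{n-\max(e,i)}{n}=O\Big(\frac1n\Big).
\]
By \eqref{eq weights}, the terms with $e>n/2$ contribute $O((\log n)/n)$. Applying dominated convergence to the others gives
\[
\sum_{s\in\ZZ,\ sq>-i}b_{sq}=0.
\]
The cases $i=1$ and $i=q+1$ show that $\sum_{s\geq1}b_{sq}=0$ and $b_{-q}=0$. Put $M:=\sup_{e\geq8}e^2|b_e|\leq1$. Then $q^2|b_q|\leq M\sum_{s\geq2}s^{-2}$ for every $q\geq8$. As $\sum_{s\geq2}s^{-2}<1$, we get $M=0$.

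\smallskip
\emph{Step 3: a functional equation on $J$.} Let $E\geq0$ be the least integer such that $b_e=0$ for all $e<-E$, and define the finite sum
\[
\Omega(x):=\sum_{e:\ b_e\neq0}b_e\log|g^{E+e}(x)-g^E(x)|.
\]
Fix $C$, and let $x\in X$ satisfy $g^{E+1}(x)\notin C$. Such points are dense in $J$. Apply Lemma \ref{lem one} to an excursion with $z_0=x$. By dominated convergence, $L_a(\beta_E)\to\Omega(x)$ and $L_a(\beta_{E+1})\to\Omega(g(x))$. Hence
\begin{equation}\label{eq functional}
\Omega(g(x))=\theta\,\Omega(x).
\end{equation}
By continuity, \eqref{eq functional} holds on the set $J^*$ of points of $J$ that are not preperiodic. This set is completely invariant and dense in $J$. In particular, $\Omega$ is constant on $g^{-1}(w)$ for every $w\in J^*$.

Suppose that $E>0$. Then $\Omega(x)-b_{-E}\log|x-g^E(x)|$ depends only on $g(x)$, and $b_{-E}\neq0$. So for $w\in J^*$, all points of $g^{-1}(w)$ are at the same distance from $g^{E-1}(w)$. If $g$ is transcendental, this is impossible, because some such fiber is infinite and hence unbounded. If $g$ is a polynomial, let $w$ tend to a fixed point $p\in J$. Then all preimages of $p$ are at the same distance from $p$, and this distance is $0$. Thus $p$ is a critical fixed point, contrary to $p\in J$.

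So $E=0$. Let $t$ be the largest index with $b_t\neq0$. Since $\sum b_e=0$, we have $t\geq2$. By \eqref{eq functional}, $|\Omega|$ is constant along an orbit that is dense in $J$. On the other hand, $|\Omega|$ tends to infinity at each point of period $t$. Hence no such point lies in $J$. By Lemma \ref{lem cycles}, $t=2$ and $g$ is quadratic, say $g(x)=x^2+s$ after conjugation. Then $b_1=-b_2$ and $\Omega(x)=b_2\log|g(x)+x+1|$. Constancy on fibers gives
\[
|g(x)+x+1|=|g(x)-x+1|\qquad(x\in J).
\]
The multipliers of the two fixed points of $g$ sum to $2$, so some fixed point $p$ has $\operatorname{Re}(2p)\geq1$. It is repelling or parabolic, so it lies in $J$. But then $|2p+1|=1$, which is false.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor units}]
Embed $K$ in $\CC$. A nontrivial relation gives a nonzero balanced integer vector $a$ with $\prod_{r\neq0}(\beta_r-\beta)^{a_r}\in K^\times$. By irreducibility, this product takes the same value at every point of period $n$, so $a$ is invariant. Propositions \ref{prop dichotomy} and \ref{prop rigid}(b) show that there is no sequence of such examples with $n\to\infty$.
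\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{thm intro main}]
Admissible quadruples satisfy \eqref{D} by Theorem \ref{thm intro generic}. For the converse we may take $f\in\CC[x]$, since the field generated by the coefficients embeds in $\CC$. If no constant $N$ works, there is a sequence of polynomials $f=f_\nu$ and inadmissible quadruples satisfying \eqref{D}, such that either $n\to\infty$, or $n$ is constant and $m-c\to\infty$. Put $a:=a(d,n)$.

If $d\notin\{1,n\}$, then $a$ is balanced, and Proposition \ref{prop descent}(b) and Lemma \ref{lem values}(b) have the following consequences. If (1) holds, then $a$ is invariant, with $\theta=1$ when $m\neq c$ and $\theta=-1$ when $m=c$. If (1) fails, then every repelling $\beta$ of period $n$ satisfies
\begin{equation}\label{eq failure}
L_a(\beta)+L_a(\beta_1)=-2\log|\Phi_{d/n}(\lambda)|.
\end{equation}

\smallskip
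\emph{Case 1: $n\to\infty$.} By Lemma \ref{lem cycles}, $f$ has more than $k^{n/2+2}$ repelling points of period $n$. For each $i$, there are at least as many points of type $(i,n)$ that land on them.

If $d=1$, then Lemma \ref{lem reduce} gives more than $k^2$ roots of $\Phi_{f,c',1}-1$, which is too many. If $d=n$, then Proposition \ref{prop descent}(b) shows that $m\neq c$ and that $R(\beta)^{k-1}=1$ at every repelling $\beta$ of period $n$, where
\[
R(x):=f'(x)\prod_{e\mid n,\ e<n}T_1(f^e(x),x)^{\mu(n/e)}.
\]
The degrees of the numerator and denominator of $R$ differ by $k-1$ times an integer congruent to $1$ modulo $k$. So $R$ is not constant. But $\deg R^{k-1}\leq(k-1)^2\sum_{0\leq e\leq n/2}k^e<k^{n/2+2}$, a contradiction.

Thus $d\notin\{1,n\}$. We may now conjugate, and by Proposition \ref{prop dichotomy} we may assume that the sequence is of kind (I) or (II). Suppose that (1) fails along a subsequence. At the point given by Proposition \ref{prop rigid}(a), equation \eqref{eq failure} yields
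\[
\varphi(d/n)\log(|\lambda|-1)\ll|a|_1\frac{\log|\lambda|}{n}.
\]
Hence $\varphi(d)\leq n\varphi(d/n)\ll|a|_1\leq\tau(d)$. This is impossible, since $d\geq n\to\infty$.

So (1) holds for large $\nu$, and $a$ is invariant. Proposition \ref{prop rigid}(b) gives $a=0$, which is (3). Since $f$ has at most $k-1$ critical values, some point of type $(1,n)$ has $k$ distinct preimages, and Lemma \ref{lem cocore} gives (2). The quadruple is admissible, a contradiction.

\smallskip
\emph{Case 2: $n$ is constant and $m-c\to\infty$.} Here (1) holds. By Lemma \ref{lem reduce} we may assume that $c\leq1$ and $m\to\infty$. Comparing degrees in \eqref{D} gives $k^{m-1}\leq k^{d+1}$. So $d\to\infty$, and $a$ is balanced and invariant. If $n\leq2$, being balanced forces $a=0$.

We claim that $|a|_1$ is bounded. Otherwise $n\geq3$, and along a subsequence $|a|_1\to\infty$ and $a/|a|_1\to b\neq0$. By Propositions \ref{prop dichotomy} and \ref{prop rigid}(b), we may assume that $f_\nu\to g$ is of kind (I). Lemma \ref{lem cycles} provides an $n$-cycle $\{p_r\}$ of $g$ in $J$. Label it so that $g(p_r)=p_{r+1}$ and $p_0$ is not exceptional for $g^n$. The points $x$ off the cycle with $g^{ns}(x)=p_0$ for some $s$ are then dense in $J$.

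Fix such an $x$. By Hurwitz's theorem, $f_\nu$ has an $n$-cycle with points $p_{r,\nu}\to p_r$, and there are points $x_\nu\to x$ with $f_\nu^{ns}(x_\nu)=p_{0,\nu}$. The point $x_\nu$ has type $(i,n)$ with $1\leq i\leq ns\leq m-c$. So Proposition \ref{prop descent}(a) gives
\[
0=\log|\Phi_{f_\nu,d}(x_\nu)|=\sum_ra_r\log|p_{r,\nu}-x_\nu|+O(1),
\]
where the error comes from the factors of \eqref{eq product} with $e<ns$. Dividing by $|a|_1$, we obtain $\sum_rb_r\log|p_r-x|=0$. Letting $x$ tend to a point $p_r$ with $b_r\neq0$ gives a contradiction. This proves the claim.

If $f$ has a point of type $(1,n)$, then Lemma \ref{lem degree} now shows that $x^m(x^n-1)$ divides $M_d(x)$ for large $\nu$. This gives (2) and (3). Such a point exists when $n\neq2$, because Lemma \ref{lem cycles} gives an $n$-cycle in the Julia set. It also exists when $n=2$ and $f$ has a $2$-cycle, because $f'$ cannot vanish to order $k-1$ at two points.

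Finally, suppose that $n=2$ and $f$ has no $2$-cycle. Any root $p$ of $\Phi_{f,2}(x)=T_1(f(x),x)+1$ is then a fixed point with multiplier $-1$. Another preimage of $p$ is a root of $\Phi_{f,1,2}$ of type $(1,1)$. Lemma \ref{lem degree} with $n'=1$ gives (2), and (3) holds because $a=0$. In every case the quadruple is admissible for large $\nu$. This contradiction completes the proof.
\end{proof}

\end{document}
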